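# The rise of the spinning egg

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hard-boiled egg that is spun quickly on a table stands up on its end. Moffatt and Shimomura derived a law for this rise from an approximation that presumes contact with the table, yet the egg is known to jump. We prove their law, on an open set of initial states, for rapidly spinning convex bodies of revolution with unilateral contact, inelastic impacts and weak Coulomb friction. We also prove that the body must jump, except from an exponentially small set of states. If the friction coefficient $\mu$ is small enough for the given spin, the body then stays within an angle $O(\mu)$ of the vertical for all time.

**AMS subject classifications.** 70E18, 70F35, 70F40, 70K70

## 1. Introduction

Jellett [9] studied in 1872 how friction can lift the centre of mass of a spinning body. The best known examples are the hard-boiled egg, which rises from its side to its end, and the tippe top, an eccentric sphere which turns upside down. For a sphere, Jellett found a combination of angular momenta that is conserved whatever the friction. Since the energy decreases, the final state can then be found from LaSalle's principle. This is the basis of the inversion theorems for the tippe top [1, 7]; see also [15]. These theorems concern viscous friction, and assume that the top stays on the table.

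An egg has no such integral. Moffatt and Shimomura [11] observed that at high spin the angular momentum should stay almost vertical, a condition they called *gyroscopic balance*. From it they obtained an approximate Jellett invariant and an explicit law for the rise. The theory was developed by formal asymptotics, linear stability analysis and computation in [3, 12, 16], and the steady motions were revisited in [14]. The closest global analysis is that of Bou-Rabee, Marsden and Romero [2], for a spheroid with viscous friction. It gives criteria for an orbit to join the lying and standing states, but relies on the adiabatic approximation and on permanent contact.

Contact is not permanent. Shimomura, Branicki and Moffatt [17] predicted that oscillations of the normal force grow until the egg jumps, and Mitsui *et al.* [10] observed this. After the first jump, the equations from which the law was derived no longer apply. Nor can one assume that impacts damp the hopping. Chatterjee *et al.* [5] showed that a body with an internal oscillation can hop for ever, even with plastic impacts, by landing with zero velocity.

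Does the exact model, with its flights and impacts, really obey the law of Moffatt and Shimomura, and does the egg then stay up? We know of no proof of either statement. We prove both, for fast spin and weak friction.

Section 2 sets out the model. In section 3 we study motions that lose no energy, and find amplitudes at which hopping without loss is impossible. These amplitudes act as barriers. In section 4 we use them to prove the law of rise (Theorem 4.1), and we show that jumping is almost unavoidable (Theorem 4.2). Section 5 treats the motion near the vertical over infinite time (Theorem 5.2), and section 6 joins the two stages.

## 2. The spinning egg problem

### 2.1. Equations of motion

We consider a smooth, strictly convex body of revolution, with its centre of mass on the axis, above a horizontal table. We take its mass $m$, a length $l$ and a reference angular momentum $L_0$ as units. Gravity then becomes
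$$\varepsilon=m^2gl^3/L_0^2,$$
which is small at high spin. The transverse and axial moments of inertia are $A$ and $B$, and $\beta=1/B-1/A$.

Let $\mathbf k$ be the upward unit vector. We write horizontal vectors as complex numbers, so that $\mathbf k\times$ is multiplication by $i$. The unit vector along the axis, the angular momentum and the velocity of the centre of mass are
$$\mathbf e=\xi+x\mathbf k,\qquad \mathbf L=\ell+n\mathbf k,\qquad V+w\mathbf k .$$
Thus $x=\cos\theta$, where $\theta$ is the tilt, and $|\xi|^2=1-x^2$. The axial angular momentum is $s=xn+\operatorname{Re}(\bar\ell\xi)$, and the angular velocity is $\mathbf L/A+\beta s\mathbf e$.

Let $h(x)>0$ be the height of the centre of mass above the lowest point of the body. We extend $h$ smoothly beyond $x=\pm1$. The lowest point has relative position $\mathbf r=-h\mathbf k-h'\xi$. Its distance from the axis is $\rho|\xi|$, where $\rho=h-xh'>0$. If $z$ is the height of the centre of mass, the gap is $q=z-h(x)$. The kinematic equations are
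$$\dot\xi=\frac{i(n\xi-x\ell)}A,\qquad \dot x=\frac{\operatorname{Im}(\bar\ell\xi)}A,\qquad \dot q=w-h'\dot x, \tag{2.1}$$
and the slip velocity of the lowest point is
$$v=V+i\Big(\frac{h\ell}A+f\xi\Big),\qquad f=\beta\rho s-\frac{h'n}A. \tag{2.2}$$

We use Moreau's formulation of contact [13]. A *motion* has Lipschitz $\mathbf e,z$ and right-continuous $\mathbf L,V,w$ of locally bounded variation. It satisfies (2.1) and, for some measure $dP\ge0$ (the normal impulse),
$$dw=dP-\varepsilon\,dt,\qquad dV=-\mu\phi\,dP,\qquad d\ell=ih'\xi\,dP-ih\,dV, \tag{2.3}$$
$$dn=-h'\,dQ,\qquad ds=\rho\,dQ,\qquad dQ:=\operatorname{Im}(\bar\xi\,dV). \tag{2.4}$$
These are the balances of momentum and angular momentum. The contact and friction laws are
$$q\ge0,\qquad q=\dot q=0\quad dP\text{-a.e.},\qquad |\phi|\le1,\qquad \phi=v/|v|\ \text{ if }v\ne0 . \tag{2.5}$$
An atom $\Delta P$ of $dP$ is an inelastic impact.

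Differentiating $\dot q$ gives
$$d\dot q=b\,dt+p\,dP, \tag{2.6}$$
where
$$b=-\varepsilon-h''\dot x^2-\frac{h'}{A^2}\big(n\operatorname{Re}(\bar\ell\xi)-x|\ell|^2\big),\qquad p=p_0+\frac{\mu hh'}A\operatorname{Re}(\bar\xi\phi),\qquad p_0=1+\frac{h'^2(1-x^2)}A .$$
This splitting into a free part $b$ and a contact part $p$ is the one used for the Painlevé rod in [8], and in three dimensions in [6]. As there, contact is sustained when $b<0<p$ and is lost through $b=0$.

We always take $\mu$ so small that $p\ge\frac12$. A motion then exists for all time from every *admissible* state, meaning one with $q>0$ or $q=0\le\dot q$ (Appendix A). Our results hold for every motion, so uniqueness is not needed.

By (2.6), $\Delta P\le2|\dot q(t-)|$. Between two zeros $t<t'$ of $\dot q$, the same equation bounds the impulse on $(t,t']$ by $2(t'-t)\sup|b|$. Since $dP$ is carried by these zeros, every interval $I$ satisfies
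$$P(I)\le 2|I|\sup_I|b|+\max_I\Delta P. \tag{2.7}$$

The energy is
$$E=\tfrac12\big(|V|^2+w^2\big)+\frac{|\ell|^2+n^2}{2A}+\frac{\beta s^2}2+\varepsilon z .$$
Let $dS$ be the measure with mass $\frac12(\Delta P)^2$ at each impact. For a right-continuous function, $d(\frac12u^2)$ equals $u\,du$ less $\frac12(\Delta u)^2$ at each jump. Applying this to the kinetic energy, and using $\Delta w=\Delta P$, we find that the dissipation satisfies
$$dD:=-dE\ge\mu|v|\,dP+dS. \tag{2.8}$$

Below, $c$ and $C$ are positive constants that depend on the body and on fixed compact ranges of $x$ and $n>0$. They, and the constants in $O(\cdot)$ and $\asymp$, do not depend on the small parameters unless we say so.

### 2.2. Gyroscopic balance

A state is *balanced* if $\ell,V,w$ and $q$ vanish. By (2.2), the slip is then
$$v=-in\,U(x)\,\xi,\qquad U(x):=\frac{h'}A-\beta x\rho. \tag{2.9}$$
We say that the body is *rising at $x$* if $h'(x)>0$ and $U(x)>0$. For Coulomb friction, the law of Moffatt and Shimomura [11] then reads
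$$\frac{d\hat x}{dt}=\frac{\mu\varepsilon}J\,h(\hat x)^2\sqrt{1-\hat x^2},\qquad \hat n\,h(\hat x)=J, \tag{2.10}$$
with $J$ constant.

A uniform prolate spheroid with semi-axes $a_1>a_2$ has $h^2=a_2^2+(a_1^2-a_2^2)x^2$ and $U=h'/(2A)$. So it is rising on $(0,1]$. A tippe top has $h=R+ax$ with $0<a<R$. It is rising on $[-1,1]$ under the classical condition $|A/B-1|<a/R$.

## 3. Lossless motion

### 3.1. The nutation

We measure the departure from balance on a scale $\delta\ge\varepsilon$. Put
$$\eta=\frac\varepsilon\delta,\qquad (\Lambda,W,Z,\Pi)=\frac{(\ell,w,q,P)}\delta,\qquad X=-\frac{\operatorname{Re}(\bar\Lambda\xi)}n,\qquad Y=\frac{\operatorname{Im}(\bar\Lambda\xi)}A,\qquad x_*=\frac sn .$$
Then $x=x_*+\delta X$ and $\dot x=\delta Y$. The equations for $(\mathbf e,n,\Lambda,W,Z)$ depend smoothly on $\delta$, and we allow $\delta=0$ in them.

The *nutation energy* is
$$H=\frac{W^2}2+\frac{|\Lambda|^2}{2A}+\eta Z+\eta X\int_0^1h'(x_*+u\delta X)\,du ,$$
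so that $\delta^2H=\frac12w^2+|\ell|^2/(2A)+\varepsilon(z-h(x_*))$. A bound on $H$ bounds $\Lambda$, $W$ and $\eta Z$.

In this section $H$ is bounded, $\delta$ is small, $0<\eta\le1$, and $x_*$ lies in a compact set on which $h'>0$.

By (2.1) and (2.3), the terms of $\delta^2dH$ that come from the normal impulse add up to $\dot q\,dP=0$. Those that come from friction are $O(\mu(|\ell|+\varepsilon))\,dP$. Hence
$$dH\le C\mu\,d\Pi-\delta^{-2}dS,\qquad |dn|+|dx_*|\le C\mu\delta\,d\Pi. \tag{3.1}$$

We call a motion of the scaled system *lossless* if $\mu=0$ and $d\Pi=N\,dt$ with $N$ bounded. Then $n$, $x_*$ and $H$ are constant. With
$$y=-\frac{n^2X+\delta x|\Lambda|^2}{A^2},\qquad \nu^2=\frac{n^2+\delta^2|\Lambda|^2}{A^2},\qquad \tilde b=-\eta-\delta h''Y^2-h'y,$$
equations (2.1) and (2.3) give
$$
\begin{gathered}
\dot X=Y,\qquad \dot Y=y-\frac{h'(1-x^2)}AN,\qquad \frac{d|\Lambda|^2}{dt}=-2Ah'YN,\\
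\dot y=-\nu^2Y+\frac{2\delta xh'}AYN,\qquad \dot W=N-\eta,\qquad \ddot Z=\tilde b+p_0N .
\end{gathered}\tag{3.2}
$$

**Lemma 3.1.** *Fix $\eta$ and $T$. Take a sequence of motions on $[0,T]$ with bounded scaled states, $\mu_j\to0$, $\delta_j\to\delta$ and $\max\Delta\Pi_j\to0$. Along a subsequence, $(\mathbf e,n,\Lambda,W,Z,\Pi)$ converges uniformly to a lossless motion.*

*Proof.* By (2.7), the functions $\Pi_j$ are uniformly Lipschitz up to errors that tend to zero. By (2.1)–(2.4), so are the other variables. The Arzelà–Ascoli argument gives a uniform limit, which is Lipschitz. The integral forms of the equations pass to the limit, as do $Z\ge0$ and $\int Z\,d\Pi=0$. ∎

### 3.2. Stances and flights

A *contact orbit* is a solution of (3.2) with $Z\equiv0$ and $N=-\tilde b/p_0$, where we allow $N$ to be negative. It conserves $H$. Put $\omega^2=n^2/(A^2p_0(x_*))$.

**Lemma 3.2.** *On a contact orbit, $N$ is periodic with period $2\pi/\omega+O(\delta)$, and $\dot N$ has the sign of $-Y$. Over the period centred at a maximum $t=0$ of $N$,*
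$$N=\eta+\alpha\big(\cos\omega t+O(\delta)\big),\qquad \alpha\asymp\max|Y|, \tag{3.3}$$
*and $N$ is monotone on each half of this period.*

*Proof.* Differentiate $N=-\tilde b/p_0$, and then $\dot Y$, using (3.2). Every term contains the factor $Y$, and we obtain
$$\dot N=-\big(h'(x_*)\omega^2+O(\delta)\big)Y,\qquad \ddot Y=-\big(\omega^2+O(\delta)\big)Y .$$
So either $Y\equiv0$, or $Y$ has simple zeros spaced $\pi/\omega+O(\delta)$ apart. The system for $(X,Y,|\Lambda|^2)$ is autonomous and is invariant under $(t,Y)\mapsto(-t,-Y)$. Reflection at two successive zeros shows that the solution is periodic.

Over the period centred at a maximum of $N$ we have $Y=\dot Y(0)(\omega^{-1}\sin\omega t+O(\delta))$. Integrating $\dot N$ gives (3.3), up to an additive constant, with $\alpha=h'(x_*)\dot Y(0)$. The constant is fixed by the mean of $N$, which is $\eta$ because $W=h'Y$ is periodic. ∎

A *stance* is the part of such a period on which $N>0$. If $N$ is constant, we count any interval of length $2\pi/\omega$ as a stance. By (3.3), a stance centred at $t_0$ has bounded length, and
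$$N\ge\tfrac13\max N\qquad\text{for }|t-t_0|\le1/\omega. \tag{3.4}$$
A *flight* is an interval on which $N=0$.

**Lemma 3.3.** *A lossless motion on $[0,T]$ is a finite succession of stances and flights. Only the first and last stances can be incomplete.*

*Proof.* Almost everywhere on $\{Z=0\}$ we have $\ddot Z=0$, and so $N=-\tilde b/p_0$. Hence $N=0$ almost everywhere outside the set $\mathcal O=\{t\in(0,T):Z=0,\ \tilde b<0\}$.

Near a point of $\mathcal O$ we have $\ddot Z\le0$, so $Z$ is concave there. It is also non-negative and vanishes at that point, so it vanishes nearby. Thus $\mathcal O$ is open.

On each component of $\mathcal O$ the motion follows a contact orbit with $N>0$, and $\tilde b=0$ at any endpoint inside $(0,T)$. So the components consist of stances. There are finitely many, by (3.4). ∎

### 3.3. Amplitudes without lossless hops

A lossless hop must land with zero relative velocity. This requires a resonance between the time of flight and the nutation, as for the hopper of [5]. We now find levels of $H$ that avoid the resonance.

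Let $\mathcal P$ be a compact rectangle of values $(n,x_*)$ with $n>0$, $|x_*|<1$ and $h'(x_*)>0$. Fix $H_0\ge1$.

**Lemma 3.4.** *There are $H_1,\delta_0,\eta_0,\gamma,C>0$ with the following property. For $0\le\delta\le\delta_0$ and $0<\eta\le\eta_0$ there is a function $H_*:\mathcal P\to[H_0,H_1]$, continuous in $\delta$ and with gradient bounded by $C$, such that no lossless motion with $|H-H_*(n,x_*)|\le\gamma\eta$ lasts for a time $C/\eta$.*

*Proof.* Let $H$ range over a compact subset of $(0,\infty)$. In contact we have $W=h'Y$ and $|\Lambda|^2=(n^2X^2+A^2Y^2)/(1-x^2)$. So $H$ and $\tilde b$ are smooth functions of $(X,Y)$, even in $Y$. When $\delta=\eta=0$ they are
$$H=\frac{Ap_0Y^2}{2(1-x_*^2)}+\frac{n^2X^2}{2A(1-x_*^2)},\qquad \tilde b=\frac{h'n^2}{A^2}X .$$
By the implicit function theorem, for small $\delta$ and $\eta$ each level of $H$ contains exactly two points with $\tilde b=0$. They are $(X_0,\pm Y_0)$ with $Y_0>0$, and they depend smoothly on $(H,n,x_*,\delta,\eta)$.

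Every contact orbit has a point where $N=\eta$. There $X=O(\delta+\eta)$, and so $|Y|\ge c$. Hence $\alpha\ge c$ in (3.3), and $N$ changes sign. By Lemma 3.2, each stance begins at $(X_0,-Y_0)$ and ends at $(X_0,Y_0)$.

A flight lasts at most $2\sup|W|/\eta$. So a lossless motion of duration $C/\eta$ contains a flight from $(X_0,Y_0)$ to $(X_0,-Y_0)$. Let $W_0,y_0,\nu$ be the values at its start. At its end, $W=-W_0$ and $y=y_0$. Hence it lasts $2W_0/\eta$.

During the flight, (3.2) shows that $\nu$ is constant and that $\nu Y+iy$ rotates with angular velocity $-\nu$. This quantity must turn from $\nu Y_0+iy_0$ to $-\nu Y_0+iy_0$. Therefore
$$\Psi:=2\nu W_0-2\eta\arctan\frac{y_0}{\nu Y_0}\ \in\ \eta\,(\pi+2\pi\mathbb Z). \tag{3.5}$$

The function $\Psi$ is smooth in $(H,n,x_*,\delta,\eta)$. At $\delta=\eta=0$ it equals $\sqrt H\,\Psi_0(n,x_*)$, where $0<c_1\le\Psi_0\le c_2$ on $\mathcal P$. Put $M=c_2\sqrt{H_0}$ and define $H_1$ by $c_1\sqrt{H_1}=M+3$. For small $\delta$ and $\eta$ we have $\partial_H\Psi\asymp1$ on $[H_0/2,2H_1]$. Also $\Psi<M+1$ at $H_0$, and $\Psi>M+2$ at $H_1$.

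Choose an integer $j$ with $2\pi j\eta\in[M+1,M+2]$, and define $H_*$ by $\Psi=2\pi j\eta$. If $\gamma$ is small, then $|\Psi-2\pi j\eta|\le\eta$ whenever $|H-H_*|\le\gamma\eta$. This is incompatible with (3.5). ∎

## 4. Dynamics near gyroscopic balance

### 4.1. The rise

Suppose that the body is rising on $[x_0,x_1]\subset(-1,1)$. Let $\mathcal B_\delta$ be the set of admissible states with
$$|x-x_0|\le\delta,\qquad |n-1|\le\delta,\qquad |\ell|^2+|V|^2+w^2+\varepsilon q\le\delta^2 .$$
Let $(\hat x,\hat n)$ solve (2.10) with $\hat x(0)=x_0$ and $J=h(x_0)$. It reaches $x_1$ at the time
$$t_1=\frac J{\mu\varepsilon}\int_{x_0}^{x_1}\frac{dx}{h^2\sqrt{1-x^2}} .$$

**Theorem 4.1.** *There are $C,\delta_0,\eta_0>0$, and for each $\eta\in(0,\eta_0]$ a number $\mu_0(\eta)>0$, such that the following holds. If $0<\delta\le\delta_0$, $\varepsilon=\eta\delta$ and $0<\mu\le\mu_0(\eta)$, then every motion that starts in $\mathcal B_\delta$ satisfies*
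$$|x-\hat x|+|n-\hat n|+|\ell|+|V|+|w|+\sqrt{\varepsilon q}\le C\delta\qquad\text{for }0\le t\le t_1 . \tag{4.1}$$

This covers two regimes. With $\eta$ fixed, the friction coefficient can be held fixed as the spin tends to infinity, and the error is $O(\varepsilon)$. With $\delta$ fixed, the initial states fill a neighbourhood of a balanced state that does not shrink with $\varepsilon$ or $\mu$.

*Proof.* Choose $\mathcal P$ to contain the curve $(\hat n,\hat x)$ in its interior, with the body rising throughout $\mathcal P$. We work up to $t_1$, or up to the first time at which $(n,x_*)$ leaves the interior of $\mathcal P$ if that is earlier.

*Step 1: the nutation stays small.* Choose $H_0$ so that $H\le H_0-1$ on $\mathcal B_\delta$. Take $H_*$ from Lemma 3.4, with $\gamma\eta_0<1$, and put $\Gamma=H-H_*(n,x_*)$. Initially $\Gamma<-\gamma\eta$. We claim that $\Gamma<\gamma\eta$ throughout, if $\mu\le\mu_0(\eta)$.

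Until $\Gamma$ reaches $\gamma\eta$, (3.1) gives
$$d\Gamma\le C\mu\,d\Pi-\delta^{-2}dS. \tag{4.2}$$
Let $T$ be the time $C/\eta$ of Lemma 3.4. Since $d\Pi=\eta\,dt+dW$, the function $\Gamma$ grows by at most $C\mu$ in any time up to $T$.

Suppose that the claim fails, for fixed $\eta$, along a sequence with $\mu_j\to0$ and $\delta_j\to\delta\in[0,\delta_0]$. Then $\Gamma$ makes an upward passage through the strip $|\Gamma|\le\gamma\eta$. Cut this passage into intervals of length $T$ and a shorter remainder. For large $j$, there is a full interval over which $\Gamma$ does not decrease.

On that interval (4.2) gives $\sum(\Delta\Pi_j)^2\le C\mu_j$. Lemma 3.1 then produces a lossless motion of duration $T$ in the strip, which contradicts Lemma 3.4. This proves the claim.

Hence $H$ is bounded, and
$$|\ell|+|w|+\sqrt{\varepsilon q}+|x-x_*|\le C\delta,\qquad \mu P(t)=\mu\varepsilon t+\mu\big(w(t)-w(0)\big)\le C. \tag{4.3}$$

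*Step 2: the drift stays small.* By (2.2) and (4.3), $v=-inU\xi+O(\delta+|V|)$. Since $nU|\xi|\ge c$ and $|\phi|\le1$,
$$dV=\mu\frac{i\xi}{|\xi|}\,dP+\mu\,O(\delta+|V|)\,dP. \tag{4.4}$$
The impulses may all occur at the same phase of the precession, so we cannot average the first term over that phase. Instead we eliminate it with $ih'\xi\,dP=d\ell+ih\,dV$. This gives
$$dV=\mu\chi\,d\ell+\mu\,O(\delta+|V|)\,dP,\qquad \chi=\Big(h'(x_*)\sqrt{1-x_*^2}-i\mu h(x_*)\Big)^{-1}.$$
The function $\chi$ is bounded and $|d\chi|\le C\mu\,dP$. Integration by parts and (4.3) give $\int\chi\,d\ell=O(\delta)$. The jumps of $V$ are $O(\mu\delta)$, so
$$|V(t)|\le C\delta+C\int_{(0,t]}|V(u-)|\,\mu\,dP(u).$$
Gronwall's inequality and (4.3) now give $|V|\le C\delta$.

*Step 3: the slow variables.* By (4.4), $dQ=\mu(|\xi|+O(\delta))\,dP$. From (2.4) and $\rho+xh'=h$ we obtain
$$d(x_*,n)=\mu\,\mathbf M(x_*,n)\,dP+O(\mu\delta)\,dP,\qquad \mathbf M(x,n)=\sqrt{1-x^2}\,\Big(\frac hn,\,-h'\Big).$$
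Substitute $dP=\varepsilon\,dt+dw$. Another integration by parts gives $\mu\int\mathbf M\,dw=O(\delta)$. Thus
$$(x_*,n)(t)=(x_0,1)+\mu\varepsilon\int_0^t\mathbf M(x_*,n)\,du+O(\delta).$$
The pair $(\hat x,\hat n)$ satisfies the same equation with no error, and $\mu\varepsilon t_1\le C$. By Gronwall's inequality the two differ by $O(\delta)$.

A jump changes the state by only $O(\delta)$. So for small $\delta_0$ the point $(n,x_*)$ cannot leave the interior of $\mathcal P$ by time $t_1$, and (4.1) follows. ∎

### 4.2. Jumping

Let $\mathcal C_\delta$ be the set of states in $\mathcal B_\delta$ with $q=\dot q=0$. We measure it by the standard volume in $(\mathbf e,\mathbf L,V)\in S^2\times\mathbb R^3\times\mathbb R^2$.

**Theorem 4.2.** *Assume the hypotheses of Theorem 4.1, with $\delta_0$ reduced if necessary, and let $t\le t_1$. The states from which some motion stays on the table during $[0,t]$ fill a fraction at most $Ce^{-c\mu t}$ of $\mathcal C_\delta$. In particular, the fraction that completes the rise without jumping is at most $Ce^{-c/\varepsilon}$.*

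*Proof.* A motion that stays on the table has $\dot q\equiv0$. So $dP=F\,dt$ with $F=-b/p$, and the motion solves
$$\dot{\mathbf e}=\mathbf L\times\mathbf e/A,\qquad (\dot{\mathbf L},\dot V)=F\mathbf u,\qquad \mathbf u=\big(\mathbf r\times(\mathbf k-\mu\phi),\,-\mu\phi\big). \tag{4.5}$$
In the region (4.1) the slip is bounded away from zero, so this vector field is smooth. There we also have
$$F=O(\delta),\qquad i\phi=\xi/|\xi|+O(\delta),\qquad p=p_0+O(\mu\delta).$$

We compute the divergence of (4.5). The $\mathbf e$-component contributes nothing. Let $\mathcal D$ denote differentiation along $\mathbf u$. Both $\operatorname{div}\mathbf u$ and $\mathcal Dp$ are $O(\mu)$, so the divergence is $-\mathcal Db/p_0+O(\mu\delta)$.

From $\mathcal D\ell=ih'\xi+i\mu h\phi$ and $\mathcal Dn=O(\mu)$ we find
$$\mathcal D\dot x=-\frac{h'|\xi|^2}A+O(\mu),\qquad \mathcal D|\ell|^2=-2Ah'\dot x+O(\mu\delta),\qquad \mathcal D\big(n\operatorname{Re}(\bar\ell\xi)\big)=\mu nh|\xi|+O(\mu\delta).$$
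Hence
$$\mathcal Db=\frac{2h'h''|\xi|^2-2xh'^2}A\,\dot x-\frac{\mu nhh'|\xi|}{A^2}+O(\mu\delta).$$
The first term is $\dot p_0$. So, relative to $p_0$ times the standard volume, the divergence is
$$\mu\Big(\frac{nhh'|\xi|}{A^2p_0}+O(\delta)\Big)\ge c\mu .$$

The flow for time $t$ therefore enlarges the volume of the set in question by a factor of at least $ce^{c\mu t}$. By (4.1), its image has volume $O(\delta^6)$. Since $\mathcal C_\delta$ has volume at least $c\delta^6$, the first claim follows. The second holds because $\mu t_1\ge c/\varepsilon$. ∎

The bound is smaller than any power of $\varepsilon$. So for any $k$, most of the states in $\mathcal C_\delta$ with $|\ell|\le\varepsilon^k$ also jump when $\varepsilon$ is small.

## 5. Dynamics near the vertical

Now suppose that the body is rising at $x=1$. A subscript $1$ on $h$, $h'$ or $\rho$ denotes the value there. For $x>0$, we measure the distance from vertical spin by
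$$\sigma^2=|\xi|^2+|\ell|^2+|V|^2+w^2+\varepsilon q .$$
Put $\kappa=U(1)/h_1>0$, and note that $1/A-\kappa=\rho_1/(Bh_1)>0$.

As in the energy–momentum arguments of [1, 2], we combine the energy with the Jellett integral of the osculating sphere:
$$J_1=\rho_1n+h_1's,\qquad G=E-\varepsilon h_1-\frac{J_1^2}{2Bh_1^2}.$$
We have $s-n=\operatorname{Re}(\bar\ell\xi)-\frac12n|\xi|^2+O(\sigma^4)$. It follows that $J_1=h_1n+O(\sigma^2)$ and
$$G=\frac{|V|^2+w^2}2+\varepsilon q+\frac12\Big(\frac1A-\kappa\Big)|\ell|^2+\frac\kappa2|n\xi-\ell|^2+O(\varepsilon\sigma^2+\sigma^4).$$
So $G\asymp\sigma^2$ when $\varepsilon$ and $\sigma$ are small. By (2.4), $dJ_1=(h_1'\rho-\rho_1h')\,dQ$, and the bracket vanishes at $x=1$. Therefore
$$|dJ_1|\le C\mu|\xi|^3\,dP,\qquad dG=-dD-\frac{d(J_1^2)}{2Bh_1^2}. \tag{5.1}$$

For a sphere, $J_1$ is constant and $G$ cannot increase. For an egg, we have to control the drift of $J_1$ over infinite time.

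### 5.1. A lower bound for the dissipation

Fix a small $\delta_1$. Let $\varepsilon,\mu\le\delta_1$ and put $T=1/(\varepsilon\delta_1)$. Consider a motion with $\sigma(0)=\sigma_0\le\delta_1$. While $\sigma=O(\delta_1)$, we have $P(t)\le2\varepsilon T$ for $t\le T$. So (5.1) and a continuation argument give
$$\sigma\le C\sigma_0,\qquad |J_1-J_1(0)|\le C\mu\varepsilon T\sigma_0^3\qquad\text{on }[0,T]. \tag{5.2}$$
In this section $c$ and $C$ do not depend on $\delta_1$.

**Lemma 5.1.** *There is $c_0>0$ such that, if $\delta_1$ is small enough, each $\varepsilon\le\delta_1$ has a number $K_0(\varepsilon)\ge1$ with the following property. If $K_0\mu\le\sigma_0\le\delta_1$, then the dissipation over $(0,T]$ is at least $c_0\mu\varepsilon T\sigma_0$.*

*Proof.* We choose $c_0$ at the end. Suppose that the claim fails for some $\varepsilon$. Then there are motions with $\sigma_j:=\sigma(0)\le\delta_1$, $\mu_j/\sigma_j\to0$ and dissipation $D_j<c_0\mu_j\varepsilon T\sigma_j$. In particular $D_j=o(\sigma_j^2)$.

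By (2.8), Lemma 3.1 applies with $\delta=\delta_1$. Along a subsequence, $dP_j$ tends to $F\,dt$, where $F=\delta_1N=O(\delta_1)$ is the normal force of a lossless motion. We write $\langle\cdot\rangle$ for the average over $[0,T]$ with weight $F$. The total weight is $\int F\,dt=\varepsilon T+O(\delta_1)\ge1/(2\delta_1)$.

Divide $\xi,\ell,V,v$ by $\sigma_j$. The friction terms in the resulting equations are $O(\mu_j/\sigma_j)\,dP_j$. So a further subsequence converges uniformly to bounded functions $\hat\xi,\hat\ell,\hat V,\hat v$, with $\hat V$ constant. Put $\hat\zeta=n\hat\xi-\hat\ell$. Then (2.1)–(2.3) give
$$\frac{d\hat\ell}{dt}=ih'\hat\xi F,\qquad \frac{d\hat\zeta}{dt}=\frac{in}A\hat\zeta+O(\delta_1), \tag{5.3}$$
$$\hat v=\hat V+ih_1\Big[\Big(\frac1A-\kappa\Big)\hat\ell-\kappa\hat\zeta\Big]+O(\delta_1). \tag{5.4}$$

By (5.1) and (5.2), $G$ varies by $o(\sigma_j^2)$ on $[0,T]$. Also $q=0$ and $w=h'\dot x=O(\sigma_j^2)$ at $dP_j$-almost every time. Hence
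$$\langle|\hat\zeta|\rangle+\langle|\hat\ell|\rangle+|\hat V|\ge c. \tag{5.5}$$
We now bound each term on the left by the slip.

On a complete stance centred at $t_0$, (5.3) and (5.4) give
$$\hat v(t)=\text{constant}-ih_1\kappa\,\hat\zeta(t_0)\,e^{in(t-t_0)/A}+O(\delta_1).$$
Whatever the constant, the integral of $|\hat v|$ over $|t-t_0|\le1/\omega$ is therefore at least $c|\hat\zeta(t_0)|-C\delta_1$. With (3.4), this gives $\int|\hat\zeta|F\le C\int(|\hat v|+\delta_1)F$ over the stance. We sum using Lemma 3.3. The two incomplete stances contribute $O(\delta_1)$, so
$$\langle|\hat\zeta|\rangle\le C\langle|\hat v|\rangle+C\delta_1 .$$

Next, integrating the first equation of (5.3) gives $\langle\hat\xi\rangle=O(\delta_1)$. Hence $\langle\hat\ell\rangle=-\langle\hat\zeta\rangle+O(\delta_1)$. The average of (5.4) now bounds $|\hat V|$ by $C\langle|\hat v|\rangle+C\delta_1$. Solving (5.4) for $\hat\ell$ gives the same bound for $\langle|\hat\ell|\rangle$.

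For small $\delta_1$, (5.5) thus gives $\langle|\hat v|\rangle\ge4c_0$, with $c_0$ independent of $\delta_1$ and $\varepsilon$. But then, by (2.8),
$$\liminf\frac{D_j}{\mu_j\sigma_j}\ge\int_0^T|\hat v|F\,dt\ge2c_0\varepsilon T,$$
which is a contradiction. ∎

### 5.2. The final state

**Theorem 5.2.** *Let the body be rising at $x=1$, and let $0<n_-<n_+$. There are $\delta_1,\delta_2,C>0$, and for each $\varepsilon\in(0,\delta_1]$ numbers $K,\mu_1>0$, such that the following holds when $0<\mu\le\mu_1$. Every motion with $x(0)>0$, $\sigma(0)\le\delta_2$ and $n(0)\in[n_-,n_+]$ keeps $x>0$ and satisfies*
$$\sigma(t)\le K\mu\quad\text{for all }t\ge\frac C{\mu\varepsilon},\qquad |n(t)-n(0)|\le C\big(\sigma(0)+K\mu\big)^2\quad\text{for all }t\ge0 .$$

*Proof.* We work while $n\in[n_-/2,2n_+]$. The bound that we obtain on $J_1$ shows that this never fails. Divide time into intervals of length $T$. Let $g_k^2$ be the value of $G$ at the start of the $k$th interval, and let $D_k$ be the dissipation during it.

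Suppose that this interval starts with $K_0\mu\le\sigma\le\delta_1$. By (5.2) and Lemma 5.1, $J_1$ changes by at most $C\delta_1^2D_k$. For small $\delta_1$, (5.1) gives
$$g_{k+1}^2\le g_k^2-\tfrac12D_k,\qquad\text{and so}\qquad g_{k+1}\le g_k-c\mu\varepsilon T. \tag{5.6}$$
If $\delta_2/\delta_1$ is small, the condition $\sigma\le\delta_1$ persists. Hence, by time $C/(\mu\varepsilon)$, some interval starts with $\sigma<K_0\mu$. Until then $\sum D_k\le2g_0^2$, so $J_1$ changes by $O(\sigma(0)^2)$.

From then on $\sigma\le K\mu$, with $K=CK_0$. Indeed, an interval that starts with $\sigma<K_0\mu$ is covered by (5.2), and $G$ decreases over any other by (5.6). It remains to bound $J_1$ in this last stage.

For small $\mu_1$ we now have $b\le-\varepsilon/2$. So any flight ends, at a time $t_a$ with $q=\dot q=0$. After that $\dot q$ cannot become positive, because it decreases whenever it is positive and it jumps only to zero. Hence contact is permanent, and $dP=-(b/p)\,dt\ge c\varepsilon\,dt$. The flight and its final impact change $J_1$ by $O((K\mu)^2)$.

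In Appendix B we construct a function $\tilde J$ of the state such that
$$\tilde J=J_1+O(\sigma^2),\qquad |d\tilde J|\le C\sigma^3|v|\,dt. \tag{5.7}$$
By (2.8), $|d\tilde J|\le CK^3\mu^2\varepsilon^{-1}\,dD$ after $t_a$.

Let $\Delta J_1$ and $D$ be the change of $J_1$ and the dissipation over any interval $(t_a,t]$. Then (5.1) and (5.7) give
$$D\le C(K\mu)^2+C|\Delta J_1|,\qquad |\Delta J_1|\le C(K\mu)^2+CK^3\mu^2\varepsilon^{-1}D .$$
For small $\mu_1$ it follows that $|\Delta J_1|\le C(K\mu)^2$, uniformly in $t$. Since $J_1=h_1n+O(\sigma^2)$, the proof is complete. ∎

## 6. The complete motion

We now follow the body from its initial tilt to its final state.

**Corollary 6.1.** *Let the body be rising on $[x_0,1]$, where $-1<x_0<1$, and let $\lambda>0$. There are $\delta,\varepsilon_0,c,C>0$, and for each $\varepsilon\in(0,\varepsilon_0]$ numbers $K,\mu_*>0$, such that the following statements hold for $0<\mu\le\mu_*$.*

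1. *Every motion that starts in $\mathcal B_\delta$ stands up and stays up. For all $t\ge C/(\mu\varepsilon)$ it satisfies*
$$x>0,\qquad \sigma\le K\mu,\qquad |nh(1)-h(x_0)|\le\lambda .$$
2. *Outside a fraction $Ce^{-c/\varepsilon}$ of $\mathcal C_\delta$, every motion that starts in $\mathcal C_\delta$ leaves the table on the way.*

*Proof.* Choose $[n_-,n_+]$ to contain the values $h(x_0)/h(x)$, $x\in[x_0,1]$, in its interior. Take $\delta_1$ and $\delta_2$ from Theorem 5.2.

Choose $x_1$ close to $1$, and then $\delta$ small. By (4.1), we can arrange that $\sigma(t_1)\le\delta_2$, and that $\sigma(t_1)$ and $|n(t_1)h(1)-h(x_0)|$ are as small as we wish. Put $\varepsilon_0=\min(\eta_0\delta,\delta_1)$. Take $\mu_*\le\min(\mu_0(\varepsilon/\delta),\mu_1)$ with $K\mu_*$ small.

Now apply Theorems 4.1 and 4.2 up to time $t_1$, and Theorem 5.2 afterwards. ∎

For a uniform prolate spheroid, $x_0$ can be any number in $(0,1)$. So the egg may start as close to lying on its side as we like. By Theorem 4.1, its tilt follows, to within $O(\delta)$, the formula of [11]:
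$$\tan\theta=\frac{a_1}{a_2}\tan\frac{\mu\varepsilon a_1a_2(t_*-t)}J ,$$
where $t_*$ is fixed by the initial tilt.

For a tippe top with $|A/B-1|<a/R$, we can take $x_0$ as close to $-1$ as we like. Here $J_1$ is exactly conserved, so $G$ cannot increase. Theorem 4.1 alone therefore shows that the top inverts and stays close to the inverted state for ever. In this case the friction coefficient can be held fixed as the spin tends to infinity.

## 7. Conclusion

We have justified the law of Moffatt and Shimomura for a rigid body that is free to leave the table. The approximation of permanent contact fails at high spin, because the friction that lifts the body also expands phase volume, at a rate of order $\mu$. This is much faster than the rate $\mu\varepsilon$ of the rise. The law survives because the nutation cannot grow through an amplitude at which every sustained motion loses energy in impacts.

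Our results require the body to start near gyroscopic balance, and the friction to be weak. In Theorem 5.2, though not in Theorem 4.1 with $\eta$ fixed, the bound on $\mu$ depends on the spin. We do not claim convergence to the exact vertical, since Coulomb friction permits rolling motions that dissipate nothing. Large initial nutation, partly elastic impacts and bodies without an axis of symmetry remain to be studied.

## Appendix A. Existence of motions

Existence theorems for a single frictional contact are known; see Stewart [18]. When $p\ge\frac12$ there is a short direct argument, which we give for completeness.

First, the impact law can be solved at any state with $q=0$ and $\dot q\le0$. For a trial impulse $\Delta P\ge0$, choose $\Delta V$ to minimise the resulting kinetic energy over $|\Delta V|\le\mu\Delta P$. The minimiser is unique and continuous in $\Delta P$. It obeys the friction law, because the gradient of this energy is the resulting slip. The new value of $\dot q$ is $\dot q+p\Delta P$, which vanishes for some $\Delta P$ by the intermediate value theorem.

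Now let the body fly until it meets the table. Apply an impact, raise the body by a height $\iota>0$, and repeat. While the energy is bounded, so is $b$, and each flight after the first lasts at least $c\sqrt\iota$. So on a bounded time interval the total lift, and the energy that it adds, are $O(\sqrt\iota)$. As in (2.7), on any interval of length $\tau$ the impulses after the first add up to $O(\tau)$.

By Helly's theorem, a subsequence converges as $\iota\to0$. The right-continuous limit satisfies (2.1), (2.3) for $w$ and $\ell$, and (2.4). It also has $|dV|\le\mu\,dP$, $q\ge0$, and $q=0$ almost everywhere for $dP$.

Within time $\tau$ of any $t$, the approximate velocities differ by $O(\tau)$ from a step function with at most one jump, and that jump obeys the impact law. This law is a closed condition, so the jumps of the limit obey it too.

If the limit is continuous at $t$, the approximate velocities near $t$ are within $O(\tau)+o(1)$ of its value at $t$. So there is no impulse near $t$ if $\dot q(t)\ne0$. If $v(t)\ne0$, the friction direction near $t$ is within $O(\tau)+o(1)$ of $v(t)/|v(t)|$. Differentiation of measures gives (2.5) for the non-atomic part of $dP$.

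## Appendix B. A corrected Jellett integral

We derive (5.7) by adapting the linear integrals that Chaplygin [4] found for a rolling body of revolution. Put $\mathbf y=(n,s)$ and $\mathbf a=(-h',\rho)$, so that $d\mathbf y=\mathbf a\,dQ$. Let $Q_0=\operatorname{Im}(\bar\xi V)$.

By (2.1), $\operatorname{Re}(\dot{\bar\xi}\xi)=-x\dot x$ and $\operatorname{Re}(\dot{\bar\xi}\ell)=-n\dot x$. Eliminating $V$ with (2.2), we obtain
$$Q_0=\mathbf c\cdot\mathbf y+\operatorname{Im}(\bar\xi v),\qquad dQ-dQ_0=-\mathbf g\cdot\mathbf y\,dx-\operatorname{Im}(\dot{\bar\xi}v)\,dt .$$
Here the smooth vectors $\mathbf c(x)$ and $\mathbf g(x)$ are defined by
$$\mathbf c\cdot\mathbf y=-\frac{h(s-xn)}A-f(1-x^2),\qquad \mathbf g\cdot\mathbf y=\rho\Big(\frac nA+\beta xs\Big).$$

Let $\mathbf j(x)$ solve
$$\mathbf j'=\psi\,\mathbf g+\psi'\mathbf c,\qquad \psi=\mathbf j\cdot\mathbf a,\qquad \mathbf j(1)=(\rho_1,h_1').$$
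This linear system can be solved for $\mathbf j'$ near $x=1$, because the relevant determinant is $1-\mathbf a\cdot\mathbf c$, which equals $1+h_1^2/A$ there. Since $\psi(1)=0$, we have $\psi=O(\sigma^2)$.

Define $\tilde J=\mathbf j\cdot\mathbf y-\psi Q_0$. Then $\tilde J=J_1+O(\sigma^2)$, and
$$d\tilde J=-\big[\psi\operatorname{Im}(\dot{\bar\xi}v)+\psi'\dot x\operatorname{Im}(\bar\xi v)\big]\,dt .$$
Since $\xi$ and $\dot\xi$ are $O(\sigma)$ and $\dot x=O(\sigma^2)$, this proves (5.7).
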